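\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}

\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{{\bf 1}}
\newcommand{\wt}{\operatorname{wt}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\Hom}{\operatorname{Hom}}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{coro}[thm]{Corollary}
\newtheorem{lem}[thm]{Lemma}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}
\newtheorem{de}[thm]{Definition}
\numberwithin{equation}{section}

\begin{document}

\begin{center}
{\Large \bf Simple vertex operator algebras are\\ effectively nondegenerate}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We show that the maps in Li's nondegeneracy theorem stay injective at every
configuration of distinct points, and we bound their order of vanishing.
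For a self-dual vertex operator algebra of CFT type, the product attached to
a nonzero tensor with factors of weights at most $N_1,\dots,N_n$ has a nonzero
component of weight at most $(\sqrt{N_1}+\cdots+\sqrt{N_n})^2$. This bound is
sharp. We also obtain bounds for all simple vertex operator algebras and all
their $\N$-graded modules.
\end{abstract}

\section{Introduction}

Nondegeneracy is the hypothesis under which Etingof and Kazhdan [EK] derived
the Yang--Baxter equation and unitarity from the other axioms of a braided
vertex operator algebra. Given a vertex algebra $V$ and a $V$-module $W$,
consider the maps
\begin{align*}
Z_n^W:\ V^{\otimes n}\otimes W\otimes\C((z_1))\cdots((z_n))
&\longrightarrow W((z_1))\cdots((z_n)),\\
v^1\otimes\cdots\otimes v^n\otimes w\otimes f
&\longmapsto f\,Y(v^1,z_1)\cdots Y(v^n,z_n)w .
\end{align*}
Nondegeneracy of $V$ asks for injectivity when $W=V$ and $w$ is the vacuum
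vector. It was established in [EK] for irreducible affine vertex algebras.
Li [Li1] then proved that $Z_n^W$ is injective for all $n$ and $W$ whenever
$V$ is irreducible and of countable dimension, and hence whenever $V$ is a
simple vertex operator algebra.

This theorem leaves two questions. Being a statement about formal variables,
it allows injectivity to fail at special values of $z_1,\dots,z_n$. It also
does not say how far a product must be expanded before a nonzero term appears.
We answer both questions here.

Several earlier results bear on them. Nonvanishing for a single vertex
operator goes back to [DL] and [DM1]. In [Li2], nondegeneracy was proved for
nonlocal vertex algebras of countable dimension that are irreducible or have a
basis of PBW type. For simple vertex algebras and superalgebras of countable
dimension the map $V\otimes V\to V((z))$ is injective; see [DRY] and [Y].
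Irreducibility also yields injectivity statements at fixed points in the theory
of conformal blocks, as in [G, Section 12]. All these results are qualitative.
Degree estimates for products of vertex operators have recently been used in
the study of $C_2$-cofiniteness, in [R, Proposition 4.1] and
[DGRZ, Lemma 3.2], and the latter paper also proves upper bounds for graded
dimensions.

Our main result is Theorem \ref{tmain}. Let $V$ be a self-dual vertex operator
algebra of CFT type, $W$ an $\N$-graded module, and
$$0\ne X\in V_{\le N_1}\otimes\cdots\otimes V_{\le N_n}\otimes W_{\le N_0}.$$
Put $r_i=\sqrt{N_i}$ for $i\ge1$ and $r_0=\sqrt{N_0+h}$, where
$h=\frac14\max_{i\ge1}N_i$ in general and $h=0$ if $W=V$. Then at
\emph{every} $n$-tuple of distinct nonzero complex numbers, the value of
$Z_n^W(X)$ has a nonzero component of degree at most
$$\sum_{i=0}^nN_i+\sum_{0\le i<j\le n}\lfloor 2r_ir_j\rfloor
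\ \le\ (r_0+\cdots+r_n)^2-h .$$
The bound does not depend on the algebra or on the points. For $W=V$ it is
attained by a lattice vertex operator algebra whenever the matrix
$(\lfloor 2r_ir_j\rfloor)$ is positive semidefinite, for example whenever the
$N_i$ take at most two nonzero values. It is attained asymptotically in every
finitely strongly generated $V\ne\C\one$.

Without self-duality no bound in terms of the weights alone exists. For an
arbitrary simple vertex operator algebra we give a bound that also involves the
weight needed to contract $V_{\le N}$ to the vacuum, and this bound is again
attained (Theorem \ref{tsimple}). Under exactly the hypotheses of [Li1], with
no grading on $V$ or $W$, we prove injectivity at every configuration, with an
order of vanishing at most quadratic in $n$ (Theorem \ref{tgeneral}).

The proof in [Li1] rests on the fact that $\ker Z_n^W$ is stable under modes
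acting on a single tensor factor. We estimate how much such a mode can lower
the order of vanishing. For this we smear a vertex operator against an
interpolation polynomial, a standard device for conformal blocks (cf.\ [FB]).
We then choose a vertex operator that contracts the lightest factor of $X$ to
the vacuum. If its poles at the other factors are small, that factor can be
removed cheaply. Otherwise a leading polar coefficient lowers the weight of
another factor enough to pay for itself. This descent is modelled on the
Lagrange--Gauss reduction of quadratic forms.

\section{The main result}

We work over $\C$ and use the definitions of vertex algebra and module from
[LL]. Thus $Y(u,z)=\sum_p u_pz^{-p-1}$, and modules need not be graded. With
$Du=u_{-2}\one$ we have
\begin{equation}\label{eD}
(Du)_{p+1}=-(p+1)u_p ,
\end{equation}
and on any module we have the commutator formula
\begin{equation}\label{ecomm}
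[u_q,Y(v,z)]=\sum_{p\ge0}\binom qp z^{q-p}\,Y(u_pv,z).
\end{equation}
A vertex algebra is \emph{irreducible} if it is irreducible as a module over
itself. We write $\N=\{0,1,2,\dots\}$.

Let $W$ be a module for a vertex algebra $V$. We number the copies of $V$ in
$V^{\otimes n}\otimes W$ by $1,\dots,n$ and give $W$ the number $0$. The mode
$u_p$ acting on factor $i$ is denoted by $u_p^{(i)}$. Set
$$F(v^1\otimes\cdots\otimes v^n\otimes w)=Y(v^1,z_1)\cdots Y(v^n,z_n)w,
\qquad \Delta=\prod_{1\le i<j\le n}(z_i-z_j).$$
For $X\in V^{\otimes n}\otimes W$ and $k$ large, weak commutativity lets us
move any one of the vertex operators in $\Delta^kF(X)$ to the right. Hence
\begin{equation}\label{elaurent}
\Delta^kF(X)\in W[[z_1,\dots,z_n]][z_1^{-1},\dots,z_n^{-1}].
\end{equation}

\begin{de}
A \emph{configuration} is an $n$-tuple $\zeta=(\zeta_1,\dots,\zeta_n)$ of
distinct nonzero complex numbers; we put $\zeta_0=0$. For $X$ and $k$ as in
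(\ref{elaurent}), let
$$\Phi_\zeta(X)=\Delta(\zeta_1t,\dots,\zeta_nt)^{-k}\,
\bigl(\Delta^kF(X)\bigr)\big|_{z_i=\zeta_it}\in W((t)).$$
This is independent of $k$. We extend $\Phi_\zeta$ to a $\C((t))$-linear map on
$V^{\otimes n}\otimes W\otimes\C((t))$ and set $\nu(X)=\ord\Phi_\zeta(X)$.
Here $\ord$ is the least exponent of $t$ occurring in a series, and
$\ord0=\infty$.
\end{de}

If a factor with number $i\ge1$ equals $\one$, then deleting it together with
$\zeta_i$ does not change $\Phi_\zeta(X)$. Our first result is a quantitative
counterpart of [Li1, Proposition 2.8].

\begin{prop}\label{ploss}
Let $X\in V^{\otimes n}\otimes W\otimes\C((t))$, $u\in V$ and
$m_0,\dots,m_n\in\N$. Assume that $u_q^{(j)}X=0$ for all $j$ and all
$q\ge m_j$. Then for $0\le i\le n$ and $p\ge0$,
$$\nu(u_p^{(i)}X)\ \ge\ \nu(X)+p+1-\sum_{j=0}^nm_j .$$
\end{prop}

\begin{proof}
For $f\in\C[x]$ write $f(\zeta_j+x)=\sum_qc_{j,q}x^q$. We have
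\begin{equation}\label{eward}
\sum_qc_{0,q}t^{-q}\,u_q\Phi_\zeta(X)
=\sum_{j=0}^n\sum_qc_{j,q}t^{-q}\,\Phi_\zeta(u_q^{(j)}X).
\end{equation}
Indeed, by linearity it is enough to take $f=x^s$ and
$X\in V^{\otimes n}\otimes W$. Move $u_s$ through $F(X)$ by (\ref{ecomm}),
multiply by a large power of $\Delta$, and substitute $z_j=\zeta_jt$. After
division by $t^s$ and by that power of $\Delta$, this is (\ref{eward}).

We may assume $p<m_i$. Let $g=\prod_{j\ne i}(x-\zeta_j)^{m_j}$, and choose a
polynomial $g^*$ of degree less than $m_i-p$ with
$gg^*\equiv1$ modulo $(x-\zeta_i)^{m_i-p}$. Take $f=(x-\zeta_i)^pgg^*$. Then
$f\equiv(x-\zeta_i)^p$ modulo $(x-\zeta_i)^{m_i}$, and $f\equiv0$ modulo
$(x-\zeta_j)^{m_j}$ for $j\ne i$. So the right side of (\ref{eward}) is
$t^{-p}\Phi_\zeta(u_p^{(i)}X)$. The left side has order at least
$\nu(X)-\deg f$, and $\deg f\le\sum_jm_j-1$.
\end{proof}

To apply this we need a density statement that involves only the modes $u_p$
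with $p\ge0$.

\begin{lem}\label{ldensity}
Let $V$ be an irreducible vertex algebra of countable dimension and $A$ a
finite-dimensional subspace containing $\one$. Then every linear map $A\to V$
that kills $\one$ is the restriction of a finite sum of modes $u_p$ with
$u\in V$ and $p\ge0$.
\end{lem}

\begin{proof}
Let $T\subset\Hom(A,V)=V\otimes A^*$ be the span of the restrictions of these
modes. Let $u,v\in V$, $p\ge0$ and $q\in\Z$. Choose $l,s\in\N$ with $v_jA=0$
for $j\ge l$ and $u_jA=0$ for $j>p+s$. Weak associativity gives the
well-known formula ([DM1]; [LL, Proposition 4.5.7])
$$v_qu_pa=\sum_{i=0}^s\sum_{j=0}^l\binom{q-l}{i}\binom lj
(v_{q-i-j}u)_{p+i+j}\,a\qquad(a\in A).$$
Since $p+i+j\ge0$, the space $T$ is a $V$-submodule of $V\otimes A^*$.

Schur's lemma in countable dimension gives $\End_VV=\C$. By the density
theorem, $T=V\otimes T_0$ for a subspace $T_0\subset A^*$ (see
[Li1, Lemmas 2.10 and 2.12]). The annihilator of $T_0$ consists of the $a\in A$
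with $u_pa=0$ for all $u\in V$ and $p\ge0$. It contains $\one$. For any such
$a$, the operator $a_{-1}$ commutes with all modes by (\ref{ecomm}), so it is a
scalar and $a=a_{-1}\one\in\C\one$. Thus $T_0$ is the annihilator of $\one$.
\end{proof}

\begin{thm}\label{tgeneral}
Let $V$ be an irreducible vertex algebra of countable dimension. Then
$\Phi_\zeta$ is injective for every $V$-module $W$ and every configuration
$\zeta$.

More precisely, for each finite-dimensional subspace $A\subset V$ there are a
finite set $U\subset V$ and $K\in\N$ with the following property. Let $W$ be a
$V$-module, $B\subset W$ a subspace and $m\in\N$, with $u_qB=0$ for all
$u\in U$ and $q\ge m$. Then for all $n$ and $\zeta$, and all nonzero
$X\in A^{\otimes n}\otimes B\otimes\C((t))$,
$$\nu(X)\ \le\ \ord X+\binom{n+1}{2}K+nm .$$
\end{thm}

\begin{proof}
We may assume $\one\in A$. Take a basis $a^1,\dots,a^r$ of $A$ with dual basis
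$\lambda_1,\dots,\lambda_r$. By Lemma \ref{ldensity}, the map
$a\mapsto\lambda_s(a)\one$ is the sum of $\lambda_s(\one)\,{\rm id}_A$ and
finitely many modes $u_p$ with $p\ge0$. Let $U$ be the set of vectors $u$ that
occur for $s=1,\dots,r$. Choose $K$ with $u_qA=0$ for $u\in U$ and $q\ge K$.

We use induction on $n$, the case $n=0$ being clear. Write
$X=\sum_sa^s\otimes X_s$ and choose $s$ with $\ord X_s=\ord X$. Apply
$a\mapsto\lambda_s(a)\one$ to the first factor. By Proposition \ref{ploss},
$$\nu(X_s)=\nu(\one\otimes X_s)\ge\nu(X)-nK-m ,$$
and the estimate follows from the one for $X_s$. Every nonzero $X$ is covered
by some $A$, $B$ and $m$, so $\Phi_\zeta(X)\ne0$.
\end{proof}

\begin{rem}
A single configuration is enough to recover the theorem of [Li1]. Let
$X_1,\dots,X_r\in V^{\otimes n}\otimes W$ be linearly independent. The series
$\Phi_\zeta(X_i)$ are independent over $\C((t))$, so
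$\det(\mu_j\Phi_\zeta(X_i))\ne0$ for some $\mu_1,\dots,\mu_r\in W^*$. Then
$\det(\mu_j\Delta^kF(X_i))$ is nonzero for large $k$, because it has a nonzero
specialization. Hence the $F(X_i)$ are independent over
$\C((z_1))\cdots((z_n))$, which says that $Z_n^W$ is injective.
\end{rem}

\emph{From now on $V=\bigoplus_kV_k$ is a vertex operator algebra in the sense
of {\rm [FLM]}, and $W=\bigoplus_{k\in\N}W_k$ is an $\N$-graded module.}
The latter means that $u_pW_k\subset W_{k+\wt u-p-1}$ for homogeneous $u$,
where $W_k=0$ for $k<0$. The spaces $W_k$ may be zero or infinite-dimensional.
We write $V_{\le N}$ and $W_{\le N}$ for the sums of the pieces of degree at
most $N$.

Let $F_k(X)$ be the component of $F(X)$ in degree $k$. If $X$ is homogeneous
of total degree $d$, then $F_k(X)$ is homogeneous of degree $k-d$ in
$z_1,\dots,z_n$. By (\ref{elaurent}) it is therefore the expansion of an
element of $W_k\otimes R_n$, where
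$$R_n=\C[z_1^{\pm1},\dots,z_n^{\pm1},\Delta^{-1}].$$
So for every $X\in V^{\otimes n}\otimes W$ we can evaluate $F_k(X)$ at a
configuration.

\begin{de}
The \emph{leading degree} of $X\in V^{\otimes n}\otimes W$ at $\zeta$ is the
least $k$ with $F_k(X)(\zeta)\ne0$, or $\infty$ if there is none. We denote it
by $\ell(X)$.
\end{de}

If $X_d$ are the homogeneous components of $X$, put $\tilde X=\sum_dt^dX_d$.
Then $\Phi_\zeta(\tilde X)=\sum_kF_k(X)(\zeta)t^k$, so
$\ell(X)=\nu(\tilde X)$. For homogeneous $u$, the tensor attached in this way
to $u_p^{(i)}X$ is $t^{\wt u-p-1}u_p^{(i)}\tilde X$. Proposition \ref{ploss}
thus gives the following: if $m_j\in\N$ and $u_q^{(j)}X=0$ for all $j$ and all
$q\ge m_j$, then
\begin{equation}\label{ekey}
\ell(X)\ \le\ \ell(u_p^{(i)}X)+\sum_{j=0}^nm_j-\wt u
\qquad(0\le i\le n,\ p\ge0).
\end{equation}

\begin{de}
Let $N\ge1$ be an integer. An integer $N'\ge N$ is a \emph{dual weight} for
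$N$ if for every subspace $A\subset V_{\le N}$ not contained in $\C\one$ there
are $u\in V_{N'}$ and $p\ge0$ with $u_pA=\C\one$.
\end{de}

By (\ref{eD}), every integer larger than a dual weight is a dual weight. Recall
that $V$ is \emph{of CFT type} if $V_0=\C\one$ and $V_k=0$ for $k<0$. It is
\emph{self-dual} if it has a nondegenerate bilinear form that is invariant in
the sense of [FHL]:
\begin{equation}\label{einv}
(Y(u,z)a,b)=\bigl(a,Y(e^{zL(1)}(-z^{-2})^{L(0)}u,z^{-1})b\bigr).
\end{equation}

\begin{lem}\label{ldual}
Let $N\ge1$.

{\rm (a)} If $V$ is simple, then $N$ has a dual weight.

{\rm (b)} If $V$ is self-dual and of CFT type, then $N$ is a dual weight for
$N$. In particular, $V$ is simple.
\end{lem}

\begin{proof}
(a) A simple vertex operator algebra is irreducible and of countable dimension,
so Lemma \ref{ldensity} applies to $V_{\le N}$. The annihilator of $\one$ in
$(V_{\le N})^*$ has a finite basis of functionals $\lambda$, each supported on
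a single $V_k$. Write $a\mapsto\lambda(a)\one$ as a sum of modes $u_p$ with
$p\ge0$ and $u$ homogeneous. This map has degree $-k$, so we may discard the
modes of other degrees. By (\ref{eD}), for any large $N'$ we may assume that
all the $u$ have weight $N'$. Then all the $p$ equal $N'+k-1$, and the sum is a
single mode. Choose one $N'$ for all the $\lambda$. If $A\not\subset\C\one$,
then some $\lambda$ is nonzero on $A$, so $N'$ is a dual weight.

(b) Distinct weight spaces are orthogonal, so $(\one,\one)\ne0$. Since
$(L(1)a,\one)=(a,L(-1)\one)=0$, we get $L(1)V_1=0$. If $v\in V_d$ and
$L(1)v=0$, then
\begin{equation}\label{esl2}
L(1)L(-1)^sv=s(2d+s-1)L(-1)^{s-1}v .
\end{equation}
For $k\ge1$, the space $V_k$ is spanned by such vectors $L(-1)^sv$ with
$d\ge1$. Indeed, this holds for $k=1$. If it holds for $k$, then $L(1)L(-1)$ is
invertible on $V_k$, so $V_{k+1}=L(-1)V_k\oplus\ker L(1)|_{V_{k+1}}$.
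By (\ref{esl2}), each of these vectors is an eigenvector of
$$S=\sum_{j\ge0}\frac{L(-1)^jL(1)^j}{(j!)^2}$$
with eigenvalue at least $1$. So $S$ is invertible on $V_k$. For $u,a\in V_k$,
equation (\ref{einv}) gives $(u_{2k-1}a,\one)=(-1)^k(a,Su)$. Hence for each
nonzero $a\in V_k$ there is $u\in V_k$ with $u_{2k-1}a=\one$.

Now let $A\subset V_{\le N}$ with $A\not\subset\C\one$, and let $k$ be minimal
with $A\subset V_{\le k}$. Then $1\le k\le N$. Choose $u$ as above for a
nonzero vector in the projection of $A$ to $V_k$. The mode $u_{2k-1}$ lowers
weights by $k$, so $u_{2k-1}A=\C\one$. Finally, (\ref{eD}) lets us replace $u$
by $D^{N-k}u$.
\end{proof}

We use dual weights as follows. Given $X\ne0$ and an index $i$ whose factor is
$V$, let $A_i$ be the smallest subspace of that factor over which $X$ can be
written. A linear map acting on factor $i$ kills $X$ if and only if it kills
$A_i$. Thus if $u_pA_i=\C\one$, then $u_p^{(i)}X$ is a nonzero tensor whose
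factor $i$ is $\one$.

We first treat an arbitrary simple vertex operator algebra.

\begin{thm}\label{tsimple}
Let $V$ be a simple vertex operator algebra, and let $\kappa\in\N$ be such that
$V_k=0$ for $k<-\kappa$. Let $N'$ be a dual weight for $N\ge1$. Put
$K=N+N'+\kappa$ and, for $M\in\N$,
$$\phi_j(M)=N'+\frac{(j-1)K}{2}+\frac Mj,\qquad
\rho(M)=\min_{j\ge1}\,\lfloor\phi_j(M)\rfloor ,$$
where $j$ runs over the positive integers. Then for every $\N$-graded module
$W$, every configuration and every nonzero
$X\in(V_{\le N})^{\otimes n}\otimes W_{\le M}$,
\begin{equation}\label{esimple}
\ell(X)\ \le\ M+n\bigl(N+\kappa+\rho(M)\bigr)+\binom n2K .
\end{equation}
In particular, if $V$ is self-dual and of CFT type, then
\begin{equation}\label{eequal}
\ell(X)\ \le\ M+n^2N+n\min_{j\ge1}\,\lfloor jN+M/j\rfloor .
\end{equation}
\end{thm}

\begin{proof}
Denote the right side of (\ref{esimple}) by $b_n(M)$. We have $\rho(M)\ge N'$
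and, for $n\ge1$,
\begin{equation}\label{estep}
b_n(M)-b_{n-1}(M)=nK+\rho(M)-N'>0 .
\end{equation}
We use induction on $n+M$. The case $n=0$ is clear, and if $A_1=\C\one$ we
delete the first factor. Otherwise choose $u\in V_{N'}$ and $p\ge0$ with
$u_pA_1=\C\one$. By weights, $u_qV_{\le N}=0$ for $q\ge K$. Let $m$ be the
least integer such that $m\ge\rho(M)$ and $u_q^{(0)}X=0$ for all $q\ge m$. We
apply (\ref{ekey}) with $m_0=m$ and $m_1=\cdots=m_n=K$.

Suppose that $m=\rho(M)$. After deleting the first factor of $u_p^{(1)}X$, the
induction hypothesis gives $\ell(u_p^{(1)}X)\le b_{n-1}(M)$. Then
$\ell(X)\le b_n(M)$ by (\ref{ekey}) and (\ref{estep}).

Suppose that $m>\rho(M)$. Then $u_{m-1}^{(0)}X$ is a nonzero element of
$(V_{\le N})^{\otimes n}\otimes W_{\le M'}$, where $M'=M+N'-m$. Hence
$0\le M'<M$. By (\ref{ekey}) and the induction hypothesis,
$$\ell(X)\le b_n(M')+nK+m-N'=b_n(M)+n\bigl(\rho(M')+K-\rho(M)\bigr).$$
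It remains to show that $\rho(M')\le\rho(M)-K$. Choose $j$ with
$\rho(M)=\lfloor\phi_j(M)\rfloor$. As $m$ is an integer, $m>\phi_j(M)$. As
$m\le M+N'=\phi_1(M)$, we have $j\ge2$. Now
$$M'<M+N'-\phi_j(M)=(j-1)\Bigl(\frac Mj-\frac K2\Bigr),$$
so $\phi_{j-1}(M')<\phi_j(M)-K$. This proves (\ref{esimple}). For
(\ref{eequal}), take $\kappa=0$ and $N'=N$ by Lemma \ref{ldual}(b).
\end{proof}

In the self-dual case the descent can be run in all the factors at once, and
this allows the weights to be arbitrary. The following is our main result.

\begin{thm}\label{tmain}
Let $V$ be a self-dual vertex operator algebra of CFT type, $W$ an $\N$-graded
module, $N_0,\dots,N_n\in\N$, and $h\ge0$ a real number. Assume that either

{\rm (i)} $W=V$, graded by weight, and $h=0$, or

{\rm (ii)} $4h\ge N_i$ for $1\le i\le n$.

\noindent
Put $r_0=\sqrt{N_0+h}$, $r_i=\sqrt{N_i}$ for $1\le i\le n$, and
$$L=\sum_{i=0}^nN_i+\sum_{0\le i<j\le n}\lfloor2r_ir_j\rfloor .$$
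Then for every configuration and every nonzero
$X\in V_{\le N_1}\otimes\cdots\otimes V_{\le N_n}\otimes W_{\le N_0}$,
$$\ell(X)\ \le\ L\ \le\ (r_0+\cdots+r_n)^2-h .$$
\end{thm}

\begin{proof}
The second inequality is immediate. For the first we fix $n$ and $h$ and use
induction on $N_0+\cdots+N_n$. Lowering an $N_i$ preserves (i) and (ii) and
does not increase $L$. Let $I=\{0,\dots,n\}$ under (i) and $I=\{1,\dots,n\}$
under (ii). If $N_i=0$ for all $i\in I$, then $X=\one^{\otimes n}\otimes w$ and
$\ell(X)\le N_0=L$.

Otherwise choose $i\in I$ with $N_i$ positive and as small as possible. If
$A_i=\C\one$, we may replace $N_i$ by $0$ and we are done. If not, Lemma
\ref{ldual}(b) gives $u\in V_{N_i}$ and $p\ge0$ with $u_pA_i=\C\one$. Put
$m_i=2N_i$, so that $u_q^{(i)}X=0$ for $q\ge m_i$. For $k\ne i$ let $m_k$ be
the least nonnegative integer with $u_q^{(k)}X=0$ for all $q\ge m_k$. Set
$$\delta=\sum_{k=0}^nm_k-N_i .$$
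We shall apply a mode of $u$ with nonnegative index to one factor of $X$ and
obtain a nonzero tensor $X'$ with a smaller sum of weight bounds, whose bound
$L'$ satisfies $L-L'\ge\delta$. By (\ref{ekey}) and induction, this gives
$\ell(X)\le\ell(X')+\delta\le L$.

\emph{Case 1: $m_k\le2r_ir_k$ for all $k$.}
Take $X'=u_p^{(i)}X$. It is nonzero, and $N_i$ is replaced by $0$. Since the
$m_k$ are integers,
$$L-L'=N_i+\sum_{k\ne i}\lfloor2r_ir_k\rfloor\ \ge\ N_i+\sum_{k\ne i}m_k
=\delta .$$

\emph{Case 2: $m_k>2r_ir_k$ for some $k$.}
Under (ii) we have $r_0\ge\sqrt h\ge r_i/2>0$. So $r_k=0$ occurs only if
$k\in I$ and factor $k$ is $\one$, and then $m_k=0$. Among the indices with
$r_j>0$ choose $j$ for which $s=m_j/(2r_j)$ is largest. Then
\begin{equation}\label{es}
s>r_i\qquad\mbox{and}\qquad m_k\le2sr_k\quad(0\le k\le n).
\end{equation}
Since $m_i/(2r_i)=r_i$, we have $j\ne i$; also $m_j\ge1$. Take
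$X'=u_{m_j-1}^{(j)}X$, which is nonzero by the minimality of $m_j$. For this
tensor $N_j$ is replaced by $N_j'=N_j+N_i-m_j$, and $N_j'\ge0$ because
$X'\ne0$. The number $r_j$ is replaced by $r_j'\ge0$, where
\begin{equation}\label{er}
(r_j')^2=r_j^2+r_i^2-2sr_j .
\end{equation}

We claim that $r_i\le r_j$. For $j\in I$ this holds by the choice of $i$.
Otherwise (ii) holds and $j=0$. If $r_0<r_i$, then $r_i/2\le r_0<r_i$, and
(\ref{es}) and (\ref{er}) give
$$N_0'+h=(r_0')^2<(r_i-r_0)^2\le r_i^2/4\le h .$$
This contradicts $N_0'\ge0$ and proves the claim.

Now (\ref{er}) gives $0\le2r_j^2-2sr_j$, so $s\le r_j$. As $r_i<s$, it also
gives $(r_j')^2<(r_j-s)^2$. Therefore $r_j'<r_j-s$, and in particular
$N_j'<N_j$. For every $k\ne j$, (\ref{es}) yields
$$2r_jr_k-2r_j'r_k\ \ge\ 2sr_k\ \ge\ m_k .$$
Since $m_k$ is an integer,
$\lfloor2r_jr_k\rfloor-\lfloor2r_j'r_k\rfloor\ge m_k$. Summing over $k\ne j$,
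we obtain
$$L-L'\ \ge\ (m_j-N_i)+\sum_{k\ne j}m_k=\delta ,$$
as required.
\end{proof}

In terms of the maps $Z_n^W$ the theorem reads as follows.

\begin{coro}
In the situation of Theorem \ref{tmain}, the map $Z_n^W$ remains injective on
$$V_{\le N_1}\otimes\cdots\otimes V_{\le N_n}\otimes W_{\le N_0}
\otimes\C((z_1))\cdots((z_n))$$
after all components of degree greater than $L$ are discarded. Moreover, for
each finite-dimensional subspace $E$ of
$V_{\le N_1}\otimes\cdots\otimes V_{\le N_n}\otimes W_{\le N_0}$, the map
$$\sum_{k\le L}F_k:\ E\otimes R_n\longrightarrow W_{\le L}\otimes R_n$$
has an $R_n$-linear left inverse.
\end{coro}

\begin{proof}
The last map is given by a finite matrix over $R_n$, which has rank $\dim E$ at
every configuration. By the Nullstellensatz its minors of size $\dim E$
generate the unit ideal, and Cramer's rule gives a left inverse. The first
assertion follows by extension of scalars.
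\end{proof}

We now show that the bounds cannot be lowered.

\begin{prop}\label{psharp}
{\rm (a)} Let $N_0,\dots,N_n\in\N$, and assume that the matrix
$G=(\lfloor2\sqrt{N_iN_j}\rfloor)_{0\le i,j\le n}$ is positive semidefinite.
This is so if the $N_i$ take at most two nonzero values, or if all $N_iN_j$ are
squares. Then there are $V$ and $X$ as in Theorem {\rm\ref{tmain}(i)} with
$\ell(X)=L$ at every configuration.

{\rm (b)} Let $n,M\in\N$, and let $1\le N\le N'$ with $N+N'$ even. Then there
are $V$, $W$ and $X$ as in Theorem {\rm\ref{tsimple}}, with $V$ of CFT type and
$\kappa=0$, for which {\rm(\ref{esimple})} is an equality at every
configuration. Likewise {\rm(\ref{eequal})} is attained for all $n$, $N$
and $M$.
\end{prop}

\begin{proof}
Let $\Lambda$ be a positive definite even lattice. The lattice vertex operator
algebra $V_\Lambda$ is self-dual and of CFT type. Let
$\alpha_1,\dots,\alpha_n\in\Lambda$, let $\alpha_0$ be in the dual lattice, and
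take $W=V_{\alpha_0+\Lambda}$ and
$X=e^{\alpha_1}\otimes\cdots\otimes e^{\alpha_n}\otimes e^{\alpha_0}$. By the
definition of the vertex operators ([FLM], [LL]), $F(X)$ is a nonzero multiple
of
$$\prod_{i=1}^nz_i^{\langle\alpha_i,\alpha_0\rangle}
\prod_{1\le i<j\le n}(z_i-z_j)^{\langle\alpha_i,\alpha_j\rangle}\,
\exp\Bigl(\sum_{i=1}^n\sum_{k\ge1}\frac{\alpha_i(-k)}{k}z_i^k\Bigr)
e^{\alpha_0+\cdots+\alpha_n}.$$
Hence at every configuration
\begin{equation}\label{elattice}
\ell(X)=\deg e^{\alpha_0+\cdots+\alpha_n}.
\end{equation}
This also holds for the shifted gradings used below, since $\alpha(-k)$ still
has degree $k$.

(a) Let $\Lambda$ be the quotient of $\Z^{n+1}$, with Gram matrix $G$, by its
radical. Let $\alpha_0,\dots,\alpha_n$ be the images of the basis vectors. Then
$\wt e^{\alpha_i}=N_i$, and (\ref{elattice}) gives $\ell(X)=L$. If the $N_i$
take at most two nonzero values, then $G$ arises from a positive semidefinite
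matrix of size at most $2$ by repeating rows and columns and adding zero ones.
If all $N_iN_j$ are squares, then $G=(2r_ir_j)$. In both cases $G$ is positive
semidefinite.

(b) Let $\Lambda=\Z\alpha$ with $\langle\alpha,\alpha\rangle=K=N+N'$. As in
[DM2], add a multiple of $\alpha(-2)\one$ to the conformal vector of
$V_\Lambda$, chosen so that
$$\wt e^{j\alpha}=jN+\binom j2K\qquad(j\in\Z).$$
Then $\wt e^{-j\alpha}=jN'+\binom j2K$, and we obtain a simple vertex operator
algebra $V$ of CFT type. If $N'=N$ there is no shift, $V$ is self-dual, and
$N'$ is a dual weight for $N$ by Lemma \ref{ldual}(b). If $N'>N$, then
$V_{\le N}=H_{\le N}\oplus\C e^\alpha$, where $H$ is the Heisenberg subalgebra
with its usual grading. The mode $(e^{-\alpha})_{K-1}$ kills $H_{\le N}$ and
sends $e^\alpha$ to a nonzero multiple of $\one$. This handles the subspaces
$A\subset V_{\le N}$ not contained in $H$. The others are handled by
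(\ref{eD}) and Lemma \ref{ldual}(b) for $H$ with its usual conformal vector.
So $N'$ is again a dual weight for $N$.

Let $\alpha_0=\rho(M)\alpha/K$, and grade $W=V_{\alpha_0+\Lambda}$ by $L(0)$
plus the constant that makes $\deg e^{\alpha_0}=M$. For $j\ge1$,
$$\deg e^{\alpha_0+j\alpha}=M+j\bigl(N+\rho(M)\bigr)+\binom j2K,\qquad
\deg e^{\alpha_0-j\alpha}=j\bigl(\phi_j(M)-\rho(M)\bigr).$$
These are nonnegative integers, so $W$ is $\N$-graded. Now apply
(\ref{elattice}) with $\alpha_1=\cdots=\alpha_n=\alpha$.
\end{proof}

For large weights, sharpness is not special to lattices.

\begin{coro}\label{casymp}
Let $V\ne\C\one$ be a self-dual vertex operator algebra of CFT type with
$\log\dim V_{\le k}=O(\sqrt k)$, for example a finitely strongly generated one.
Let $L^*$ be the largest leading degree, at a given configuration, of a nonzero
element of $V_{\le N_1}\otimes\cdots\otimes V_{\le N_n}\otimes V_{\le N_0}$.
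Then
$$L^*=(1+o(1))\bigl(\sqrt{N_0}+\cdots+\sqrt{N_n}\bigr)^2
\qquad\mbox{as }\min_iN_i\to\infty,$$
uniformly in $n$ and in the configuration.
\end{coro}

\begin{proof}
The upper bound is Theorem \ref{tmain}. The same theorem with $n=1$ shows that
the nondecreasing function $\psi(r)=\log\dim V_{\le r^2}$ is superadditive on
$[0,\infty)$. By Fekete's lemma, $\psi(r)/r$ tends to its supremum $\gamma$,
and $0<\gamma<\infty$ by hypothesis. (Compare the bounds for graded dimensions
in [DGRZ].) The tensor product embeds in $V_{\le L^*}$, so
$$\gamma\sqrt{L^*}\ \ge\ \psi(\sqrt{L^*})\ \ge\ \sum_i\psi(\sqrt{N_i})
=(1+o(1))\,\gamma\sum_i\sqrt{N_i}.$$
This is the lower bound.
\end{proof}

\begin{rem}
The examples in the proof of Proposition \ref{psharp}(b) also account for two
features of Theorem \ref{tmain}. Self-duality cannot be weakened to simplicity:
for $W=V$ we have $\ell(e^\alpha\otimes e^\alpha)=3N+N'$, and $N'$ can be
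arbitrarily large. The constant $4$ in (ii) cannot be increased: for $N'=N$ and
$M=0$ the example has leading degree $n^2N+nN$, whereas
$L=n^2N+n\lfloor2\sqrt{Nh}\rfloor$. Outside the cases of Proposition
\ref{psharp} we have not determined the best integer bound, and we make no
claim that the constants in Theorem \ref{tgeneral} are optimal.
\end{rem}

\end{document}
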